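\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[top=30truemm,bottom=30truemm,left=35truemm,right=35truemm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Kb}{\operatorname{K^b}}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\boldnu}{\boldsymbol\nu}

\begin{document}

\title{Short Silting Complexes over Weakly Symmetric Algebras}
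\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a weakly symmetric algebra, a silting complex is tilting if it has two terms, or if the algebra is local or tilting-discrete. We show that the first two statements are optimal: there are silting complexes with three terms that are not tilting, and there are non-tilting silting complexes over an algebra with two simple modules. We also refine the third statement, proving that if there are finitely many $d$-term tilting complexes, then all $(d+1)$-term silting complexes are tilting.
\end{abstract}

\maketitle

\section{Introduction}

Over a finite-dimensional symmetric algebra, Serre duality forces every silting complex to be tilting, so that silting mutation always produces derived equivalences. For a weakly symmetric algebra, the Nakayama functor is only required to fix each indecomposable projective module, and it is natural to ask how much of this survives.

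August--Dugas \cite{AD} and, independently, Adachi--Kase \cite{AK} proved that a \emph{tilting-discrete} weakly symmetric algebra is silting-discrete, and that all of its silting complexes are tilting. This covers the weakly symmetric preprojective algebras of Dynkin type, and silting-discreteness in the remaining types has since been decided by Kase \cite{Ka}. Without any finiteness assumption, two-term silting complexes are still tilting \cite[3.6]{AD}, as are all silting complexes over a local algebra \cite[2.26]{AI}. In the other direction, August--Dugas used the algebras of \cite{Du} to construct, for each even $n\geq 4$, a weakly symmetric algebra with $n$ simple modules and an $n$-term silting complex that is not tilting. We are not aware of any smaller examples in the literature.

In this note we first make the positive result work one length at a time. If a weakly symmetric algebra has finitely many $d$-term tilting complexes for a single $d$, then all of its $(d+1)$-term silting complexes are tilting (Theorem \ref{thm:finite}). The case $d=1$ is the two-term result, and taking all $d$ together gives the theorem of \cite{AD,AK}. The case $d=2$ applies to every $\tau$-tilting finite weakly symmetric algebra, and Aihara \cite{Ai} has shown that these need not be tilting-discrete. We also observe that all silting complexes are tilting as soon as the Bridgeland stability manifold is connected.

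Our main result is that the two unconditional statements cannot be improved (Theorem \ref{thm:main}). There is a weakly symmetric algebra with only \emph{two} simple modules which has a four-term silting complex that is not tilting. For every $n\geq 3$ there is one with $n$ simple modules which has such a complex with only \emph{three} terms. The latter algebras even have positive definite Cartan matrix, which is the numerical condition that Hiramae \cite[3.2]{Hi} showed to be necessary for $\tau$-tilting finiteness. This decides, for every pair $(n,\ell)$ except $(2,3)$, whether $\ell$-term silting complexes over weakly symmetric algebras with $n$ simples must be tilting. We have not been able to settle that last pair.

As in \cite{AD,Du}, the examples come from a spherical module that is moved by an automorphism. We show that the construction of \cite{AD} works without the orthogonality and the finite global dimension used there, which allows us to apply it to $2$-spherical modules. For two simples, we apply it to an algebra of the kind studied by Orlov \cite{Or} in connection with nodal curves.

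\section{Preliminaries}

Throughout, $k$ is an algebraically closed field, $D=\Hom_k(-,k)$, and $A$ is a basic finite-dimensional $k$-algebra with a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents. Modules are finite-dimensional right modules unless stated otherwise, and paths are composed from left to right. We regard $\Kb(\proj A)$ as a subcategory of $\Db(\mod A)$, and abbreviate $\Hom(X,Y[j])$ to $\Hom^j(X,Y)$.

\subsection{Twists and the Nakayama Functor}

An automorphism $\sigma$ of $A$ gives an autoequivalence $\sigma^*=-\otimes_A A_\sigma$ of $\mod A$ and of $\Db(\mod A)$. The Nakayama functor $\boldnu=D\Hom_A(-,A)\cong-\otimes_A DA$ satisfies Serre duality
\begin{equation}\label{eq:serre}
\Hom(X,\boldnu P)\cong D\Hom(P,X),
\end{equation}
naturally in $P\in\Kb(\proj A)$ and $X\in\Db(\mod A)$. The algebra $A$ is \emph{weakly symmetric} if $\boldnu(e_iA)\cong e_iA$ for all $i$. In this case $\boldnu\cong\nu^*$ for an automorphism $\nu$ of $A$.

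If $A$ is arbitrary and $\sigma$ fixes each $e_i$, then the \emph{twisted trivial extension} $A\ltimes{}_\sigma DA$ is a weakly symmetric algebra with $n$ simple modules (see \cite[\S4]{AD}). Its Cartan matrix is $C+C^{\mathrm{tr}}$, where $C=(\dim e_iAe_j)$ is that of $A$.

\subsection{Silting Complexes}

For perfect complexes we write $T\geq S$ if $\Hom^j(T,S)=0$ for all $j>0$. A complex $T$ with $\thick T=\Kb(\proj A)$ is \emph{silting} if $T\geq T$, and \emph{tilting} if $\Hom^j(T,T)=0$ for all $j\neq0$. We count silting complexes up to the equivalence $\add T=\add S$, and $\geq$ is then a partial order on them \cite[2.11]{AI}. Accordingly, $T$ is called \emph{$\sigma$-invariant} if $\add\sigma^*T=\add T$.

\begin{dfn}
A silting complex $T$ is \emph{$\ell$-term} if $A\geq T\geq A[\ell-1]$. Equivalently, $T$ is isomorphic to a complex of projectives that vanishes outside degrees $1-\ell,\dots,0$.
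\end{dfn}

If $T=X\oplus Y$ is a basic silting complex and $X'$ is the cone of a left $\add Y$-approximation of $X\neq0$, then the \emph{left mutation} $\mu_X(T)=X'\oplus Y$ is silting and $T>\mu_X(T)$ \cite[2.31, 2.33]{AI}. Right mutation is dual. The algebra is \emph{weakly silting connected} if every silting complex is obtained from $A$ by a sequence of left and right mutations. We will use the following facts.

\begin{prop}\cite[3.1, 3.2, 3.6]{AD}\label{prop:known}
Let $A$ be weakly symmetric.
\begin{enumerate}
\item Every algebra derived equivalent to $A$ is weakly symmetric.
\item Every mutation of $A$ is a tilting complex.
\item Every two-term silting complex over $A$ is tilting.
\end{enumerate}
\end{prop}

\section{Conditions for Silting Complexes to be Tilting}

In this section we weaken the hypothesis of tilting-discreteness in two different ways.

\subsection{Finiteness in a Single Length}

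The next proof adapts the mutation argument of Aihara--Mizuno \cite[2.4]{AM}, which also appears in \cite[\S2]{AK}.

\begin{thm}\label{thm:finite}
Let $d\geq1$, and let $A$ be a weakly symmetric algebra with finitely many $d$-term tilting complexes. Then every $(d+1)$-term silting complex is tilting. More generally, if $r\geq1$ and $T$ is a $(d+r)$-term silting complex, then there is a tilting complex $N$ with $N\geq T\geq N[r]$.
\end{thm}

\begin{proof}
Put $M=A[d-1]$. Since $T\geq T$ and $T\geq M[r]$, we have
\begin{equation}\label{eq:vanish}
\Hom^s(T,T)=0=\Hom^s(T,M)\quad\text{for all }s>r.
\end{equation}
The set of basic tilting complexes $N$ with $A\geq N\geq M$ and $N\geq T$ is finite and contains $A$, so it has a minimal element $N$. The algebra $B=\End(N)$ is weakly symmetric by Proposition \ref{prop:known}(1). Using a derived equivalence that sends $N$ to $B$, we regard $T$ and $M$ as complexes of projective $B$-modules with radical differentials. Both vanish in positive degrees, because $B\geq T$ and $B\geq M$.

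Let $-s$ be the lowest degree in which $T$ is nonzero, and suppose that $s>r$. Choose an indecomposable summand $X$ of $T^{-s}$, write $B=X\oplus Y$, and let $L$ be either $T$ or $M$. Every map $T^{-s}\to L^0$ defines a chain map $T\to L[s]$. By \eqref{eq:vanish} this chain map is null-homotopic, so the original map is radical. Hence $X$ is not a summand of $L^0$, that is, $L^0\in\add Y$.

Now $\mu_X(B)=X'\oplus Y$, where $X'$ is a left $\add Y$-approximation $X\to Y'$ placed in degrees $-1$ and $0$. Every map $X\to L^0$ factors through $Y'$, and so $\Hom^1(X',L)=0$. The groups $\Hom^j(X',L)$ for $j\geq2$ and $\Hom^j(Y,L)$ for $j\geq1$ vanish for degree reasons. Thus $B>\mu_X(B)\geq L$ for both choices of $L$. As $\mu_X(B)$ is tilting by Proposition \ref{prop:known}(2), this contradicts the minimality of $N$.

Therefore $s\leq r$, which says that $N\geq T\geq N[r]$. When $r=1$, the complex $T$ is a two-term silting complex over $B$, and it is tilting by Proposition \ref{prop:known}(3).
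\end{proof}

A tilting-discrete algebra has finitely many $d$-term tilting complexes for every $d$, so we recover \cite[3.8]{AD} and \cite[1.2]{AK}. For the next statement, recall that $A$ is \emph{$\tau$-tilting finite} if it has finitely many two-term silting complexes.

\begin{cor}\label{cor:tau}
Over a $\tau$-tilting finite weakly symmetric algebra, every three-term silting complex is tilting.
\end{cor}

\begin{proof}
Take $d=2$ in Theorem \ref{thm:finite}.
\end{proof}

\subsection{Stability Conditions}

Let $\Stab A$ be the space of locally finite stability conditions on $\Db(\mod A)$. It is Hausdorff, autoequivalences act on it by homeomorphisms, and the map sending a stability condition to its central charge is locally injective \cite{Br}. It is contractible when $A$ is silting-discrete \cite{PSZ}, but for our purposes connectedness is enough.

\begin{prop}\label{prop:stab}
Suppose that $\Stab A$ is connected, and let $\sigma$ be an automorphism with $\sigma^*(e_iA)\cong e_iA$ for all $i$. Then every silting complex is $\sigma$-invariant. In particular, if $A$ is also weakly symmetric, then every silting complex is tilting.
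\end{prop}

\begin{proof}
By \cite[6.1]{KY}, a silting complex $T$ gives a bounded $t$-structure whose heart
\[
\mathcal H_T=\{X\in\Db(\mod A)\mid \Hom^j(T,X)=0\text{ for }j\neq0\}
\]
is a length category, and $\mathcal H_T$ determines $\add T$. Sending every simple object of $\mathcal H_T$ to $\sqrt{-1}$ defines a point $p_T\in\Stab A$ with heart $\mathcal H_T$.

The functor $\sigma^*$ fixes each simple $A$-module, so it preserves central charges. Its fixed locus in $\Stab A$ is therefore open, by local injectivity. This locus is also closed and contains $p_A$, so it is the whole space. Hence $\mathcal H_{\sigma^*T}=\sigma^*\mathcal H_T=\mathcal H_T$, and $T$ is $\sigma$-invariant. If $A$ is weakly symmetric we may take $\sigma=\nu$, and then \eqref{eq:serre} gives $D\Hom^{-j}(T,T)\cong\Hom^j(T,\boldnu T)=0$ for $j>0$.
\end{proof}

\section{Examples}

We first reduce the construction of non-tilting silting complexes to finding a single module, and then exhibit suitable modules.

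\subsection{Spherical Modules}

\begin{dfn}
Let $m\geq2$. An $A$-module $E$ is \emph{$m$-spherical} if it has a finite projective resolution $P_E$ with $\boldnu P_E\cong E[m]$ in $\Db(\mod A)$, and $\Ext^j_A(E,E)$ is one-dimensional for $j=0,m$ and zero otherwise.
\end{dfn}

The following generalises \cite[4.2]{AD}, whose proof uses that $\Hom^j(E,\sigma^*E)=0$ for all $j$. That condition can never hold for $m=2$, since $E$ and $\sigma^*E$ have the same dimension vector and so their Euler pairing is $2$.

\begin{prop}\label{prop:construction}
Let $\sigma$ be an automorphism of $A$ of order two which fixes each $e_i$, and let $E$ be an $m$-spherical module with $\sigma^*E\not\cong E$. Then:
\begin{enumerate}
\item $A$ has an $(m+1)$-term tilting complex that is not $\sigma$-invariant;
\item the weakly symmetric algebra $\Lambda=A\ltimes{}_\sigma DA$ has an $(m+1)$-term silting complex that is not tilting.
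\end{enumerate}
\end{prop}

\begin{proof}
(1) The complex will be the image of $A$ under the spherical twist of Seidel--Thomas \cite{ST}. As we make no assumption on global dimension, we check directly that it is tilting.

By \eqref{eq:serre} and its naturality, $\Hom^j(E,A)=0$ for $j\neq m$, and for $W=\Hom^m(E,A)$ the composition pairing
\begin{equation}\label{eq:pairing}
\Hom(A,E)\times W\to\Ext^m_A(E,E)\cong k
\end{equation}
is perfect. In particular $E$ has projective dimension $m$. Complete the evaluation map to a triangle
\begin{equation}\label{eq:T}
W\otimes_kE[-m]\xrightarrow{\ \mathrm{ev}\ }A\to T\xrightarrow{\ g\ }W\otimes_kE[1-m].
\end{equation}
Then $T$ is represented by a complex of projectives in degrees $-1,\dots,m-1$.

The cone of the evaluation map $\Hom^\bullet_A(P_E,X)\otimes_kP_E\to X$ defines an exact endofunctor of $\Kb(\proj A)$, which sends $A$ to $T$ and $E$ to $E[1-m]$. Since $E\in\thick A$, it follows that $E\in\thick T$, and then $A\in\thick T$ by \eqref{eq:T}.

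Applying $\Hom(A,-)$ and $\Hom(E,-)$ to \eqref{eq:T}, we find that $\Hom^j(A,T)=0$ for $j\neq0,m-1$, that $\Hom^j(E[-m],T)=0$ for $j\neq m-1$, and that $g$ induces isomorphisms
\begin{align*}
\Hom^{m-1}(A,T)&\cong W\otimes_k\Hom(A,E),\\
\Hom^{m-1}(E[-m],T)&\cong W\otimes_k\Ext^m_A(E,E).
\end{align*}
Consider the maps $\Hom^j(A,T)\to\Hom^j(W\otimes_kE[-m],T)$ induced by $\mathrm{ev}$. For $j=m-1$, this is the tensor product of $W$ with the isomorphism $\Hom(A,E)\to DW\otimes_k\Ext_A^m(E,E)$ given by \eqref{eq:pairing}. For $j=0$ the target is zero, and for all other $j$ both sides are zero. The long exact sequence obtained by applying $\Hom(-,T)$ to \eqref{eq:T} now shows that $\Hom^j(T,T)=0$ for $j\neq0$. Thus $T[m-1]$ is an $(m+1)$-term tilting complex. It is not $\sigma$-invariant, because $H^{m-1}(T)\cong W\otimes_kE$ is a nonzero sum of copies of the indecomposable module $E$.

(2) For $j<0$, each of the groups
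\[
\Hom^j(A,A),\quad\Hom^j(A,\sigma^*E[1-m]),\quad\Hom^j(E[1-m],A),\quad\Hom^j(E,\sigma^*E)
\]
vanishes. The third does so because $j+m-1\neq m$, and the others are negative extension groups between modules. Using \eqref{eq:T} and its image under $\sigma^*$, we deduce that
\begin{equation}\label{eq:neg}
\Hom^j(T,\sigma^*T)=0\quad\text{for all }j<0.
\end{equation}
On the other hand, if $T\geq\sigma^*T$, then applying $\sigma^*$ would give $\sigma^*T\geq T$, and $T$ would be $\sigma$-invariant. Hence
\begin{equation}\label{eq:pos}
\Hom^j(T,\sigma^*T)\neq0\quad\text{for some }j>0.
\end{equation}

We finish as in \cite{AD,Ri}. The complex $S=T\otimes_A\Lambda$ generates $\Kb(\proj\Lambda)$, since $T$ generates $\Kb(\proj A)$. Its restriction to $A$ is $T\oplus\boldnu\sigma^*T$. By adjunction, \eqref{eq:serre} and $\sigma^2=1$, we obtain
\[
\Hom^j_\Lambda(S,S)\cong\Hom^j_A(T,T)\oplus D\Hom_A^{-j}(T,\sigma^*T).
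\]
So $S$ is silting by \eqref{eq:neg} and is not tilting by \eqref{eq:pos}, and $S[m-1]$ is $(m+1)$-term.
\end{proof}

\subsection{Two Simple Modules}\label{sec:two}

Fix $q\in k\setminus\{0,1,-1\}$ and consider the quiver
\[
\xymatrix@C=5pc{1\ar@/^0.7pc/@{=>}[r]^{x,\ y}&2\ar@/^0.7pc/@{=>}[l]^{b_1,\ b_2}}
\]
with two arrows in each direction. Put
\[
a_1=x,\qquad a_2=y,\qquad c_1=x+qy,\qquad c_2=y+qx,
\]
and note that any two of these four elements form a basis of $V=kx\oplus ky$. Let $A$ be the path algebra modulo the relations $c_ib_i=0=b_ia_i$ for $i=1,2$. Since $V$ is spanned by $a_i$ and $c_j$, we have $b_iVb_j=0$ for all $i,j$. Thus $A$ has dimension $12$, with basis
\begin{equation}\label{eq:basis}
e_1,\quad e_2,\quad x,\quad y,\quad b_i,\quad a_ib_i,\quad b_ic_i,\quad a_ib_ic_i\qquad(i=1,2).
\end{equation}
Let $\sigma$ be the automorphism that exchanges $x$ with $y$ and $b_1$ with $b_2$.

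Algebras of this kind occur in Orlov's work \cite[\S5]{Or} as noncommutative resolutions of rational nodal curves. Here the curve has two nodes, which $\sigma$ exchanges, and the module below is the spherical object that one expects from the first node. We verify what we need by hand.

\begin{prop}\label{prop:two}
The module $E=e_1A/c_1A$ is $3$-spherical, and $\sigma^*E\not\cong E$.
\end{prop}

\begin{proof}
Write $a,b,c$ for $a_1,b_1,c_1$, and consider the complex
\[
P_E=\bigl(e_2A\xrightarrow{\ a\cdot\ }e_1A\xrightarrow{\ b\cdot\ }e_2A\xrightarrow{\ c\cdot\ }e_1A\bigr)
\]
in degrees $-3,\dots,0$. As $ab_i$ is a nonzero multiple of $a_ib_i$, the first map is injective, and its image is spanned by $a$ and the elements $a_ib_i$, $a_ib_ic_i$. This is the kernel of the second map, whose image is spanned by $b$ and $bc$. That in turn is the kernel of the third map, whose image is spanned by $c$, $a_2b_2$ and $a_2b_2c_2$. Hence $P_E$ is a projective resolution of $E$, and $E$ has basis $e_1,a,ab,abc$.

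The complex $\Hom_A(P_E,E)$ is
\[
\langle e_1,ab\rangle\xrightarrow{\ \cdot c\ }\langle a,abc\rangle\xrightarrow{\ \cdot b\ }\langle e_1,ab\rangle\xrightarrow{\ \cdot a\ }\langle a,abc\rangle.
\]
Each map has rank one, so the cohomology is $k$ in degrees $0$ and $3$ and zero elsewhere.

Next, $\Hom_A(P_E,A)$ is the complex of left modules
\[
Ae_1\xrightarrow{\ \cdot c\ }Ae_2\xrightarrow{\ \cdot b\ }Ae_1\xrightarrow{\ \cdot a\ }Ae_2.
\]
Reversing paths and interchanging $a_i$ with $c_i$ in the first paragraph shows that this resolves $E'=Ae_2/Aa$, that $Aa$ is spanned by $a$, $b_2c_2$ and $a_2b_2c_2$, and that $E'$ has basis $abc,bc,c,e_2$. In particular $\boldnu P_E\cong DE'[3]$. Let $\varphi\colon A\to k$ be the coefficient of $abc$ in the basis \eqref{eq:basis}. It vanishes on $cA$ and on $Aa$, so $(u,v)\mapsto\varphi(uv)$ defines an $A$-balanced pairing $E\times E'\to k$. The bases of $E$ and $E'$ listed above are dual for this pairing. Hence $DE'\cong E$, and $E$ is $3$-spherical.

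Finally, $Eb_1\neq0$ while $Eb_2=0$, so $\sigma^*E\not\cong E$.
\end{proof}

\subsection{Three-term Complexes}\label{sec:three}

Fix $n\geq3$. Let $K_0$ be the path algebra of the quiver
\[
\xymatrix{1\ar[r]<0.5ex>^x\ar[r]<-0.5ex>_y&2\ar[r]<0.5ex>^x\ar[r]<-0.5ex>_y&3&4&\cdots&n}
\]
modulo $x^2=y^2=0$, where the vertices $4,\dots,n$ are isolated, and let $\sigma$ exchange $x$ and $y$. By \cite[4.1]{Du}, the Serre functor sends $e_1K_0/e_1yK_0$ to a shift of its \emph{twist} by $\sigma$, so this module is not spherical. We will remove the twist by adjoining a square-zero element that skew-commutes with the algebra.

First we enlarge $K_0$, solely to obtain a connected algebra and a positive definite Cartan matrix. Let $Z_2$ be the module with a copy of $k$ at each of the vertices $1$ and $2$, on which both arrows $1\to2$ act as the identity. Let $Z_3$ be the analogous module supported at $2$ and $3$. For $r\geq4$, let $Z_r$ be the direct sum of $Z_2$ and the simple module at $r$. Put
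\[
N=\bigoplus_{r=2}^nDZ_r\otimes_kZ_r,\qquad K=K_0\ltimes N.
\]
For $u\in K_0$, the elements $u$ and $\sigma(u)$ act in the same way on each $Z_r$, so $\sigma$ extends to $K$ by the identity on $N$. Now define
\[
A=K\oplus Kz,\qquad\text{where } z^2=0\text{ and }zu=\sigma(u)z\text{ for }u\in K,
\]
and extend $\sigma$ by $\sigma(z)=z$. The algebra $A$ is basic with $n$ simple modules. It is connected, since $e_1Ne_r\neq0$ for $r\geq4$.

\begin{prop}\label{prop:three}
The module $E=e_1A/e_1yA$ is $2$-spherical, and $\sigma^*E\not\cong E$. Moreover, the Cartan matrix of $A\ltimes{}_\sigma DA$ is positive definite.
\end{prop}

\begin{proof}
For a left $K_0$-module $L$, consider the complex
\[
e_3L\xrightarrow{\ y\cdot\ }e_2L\xrightarrow{\ y\cdot\ }e_1L
\]
in degrees $-2,-1,0$. It is acyclic for each $L=DZ_r$, and hence for $L=N$. For $L=K_0$ its cohomology lies in degree $0$ and has basis $e_1,x,xy$. As a left $K_0$-module, $A=K\oplus Kz$ is a sum of two copies of $K_0\oplus N$. So taking $L=A$ gives a projective resolution $P_E$ of $E$, and
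\[
Ee_1=\langle e_1,\ e_1z\rangle,\qquad Ee_2=\langle x,\ xz\rangle,\qquad Ee_3=\langle xy,\ xyz\rangle.
\]
The complex $\Hom_A(P_E,E)$ is $Ee_1\to Ee_2\to Ee_3$, with both maps given by right multiplication by $y$. Explicitly,
\[
e_1\mapsto0,\qquad e_1z\mapsto xz,\qquad x\mapsto xy,\qquad xz\mapsto x^2z=0.
\]
Its cohomology is therefore $k$ in degrees $0$ and $2$ and zero in degree $1$.

The same argument with right modules, using $A=K\oplus zK$, shows that
\[
\Hom_A(P_E,A)=\bigl(Ae_1\xrightarrow{\ \cdot y\ }Ae_2\xrightarrow{\ \cdot y\ }Ae_3\bigr)
\]
resolves the left module $E'=Ae_3/Aye_3$, where
\[
e_1E'=\langle zyx,\ yx\rangle,\qquad e_2E'=\langle zx,\ x\rangle,\qquad e_3E'=\langle ze_3,\ e_3\rangle.
\]
Thus $\boldnu P_E\cong DE'[2]$. Let $\varphi\colon A\to k$ vanish on the ideal $N\oplus Nz$ and take the coefficient of $xyz$ in the monomial basis of $K_0\oplus K_0z$. Modulo $N\oplus Nz$, the space $e_1yAe_3$ is spanned by $yx$ and $yxz$, and $e_1Aye_3$ is spanned by $xy$ and $yxz$. So $(u,v)\mapsto\varphi(uv)$ defines an $A$-balanced pairing $E\times E'\to k$. Since $zyx=xzx=xyz$ and $x^2=z^2=0$, the displayed bases of $Ee_i$ and $e_iE'$ are dual. Hence $DE'\cong E$, and $E$ is $2$-spherical.

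The generator $e_1\in Ee_1$ is annihilated by $y$. Any generator of $E$ lying in $Ee_1$ has the form $\alpha e_1+\beta e_1z$ with $\alpha\neq0$, and multiplying it by $x$ gives $\alpha x\neq0$. It follows that $\sigma^*E\not\cong E$.

Finally, the Cartan matrix of $K_0$ has quadratic form $(t_1+t_2+t_3)^2+\sum_{r\geq4}t_r^2$, and each summand $DZ_r\otimes_kZ_r$ of $N$ adds $(\sum_it_i\dim Z_re_i)^2$ to this. Passing to $A$ doubles the form, and passing to $A\ltimes{}_\sigma DA$ doubles it again. The result is four times
\[
(t_1+t_2+t_3)^2+(t_1+t_2)^2+(t_2+t_3)^2+\sum_{r=4}^n\bigl(t_r^2+(t_1+t_2+t_r)^2\bigr),
\]
which is positive definite.
\end{proof}

\subsection{Consequences}

Putting these examples together gives our main result.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item There is a connected weakly symmetric algebra of dimension $24$, with two simple modules, which has a four-term silting complex that is not tilting.
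\item For each $n\geq3$ there is a connected weakly symmetric algebra, with $n$ simple modules and positive definite Cartan matrix, which has a three-term silting complex that is not tilting.
\item Let $n,\ell\geq1$ with $(n,\ell)\neq(2,3)$. Then every $\ell$-term silting complex over every weakly symmetric algebra with $n$ simple modules is tilting if and only if $n=1$ or $\ell\leq2$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) and (2), apply Proposition \ref{prop:construction} to the modules of Propositions \ref{prop:two} and \ref{prop:three}. As an $\ell$-term complex is also $(\ell+1)$-term, these give the `only if' direction of (3). Conversely, if $n=1$ then the only basic silting complexes are the shifts of the algebra \cite[2.26]{AI}, and the case $\ell\leq2$ is Proposition \ref{prop:known}(3).
\end{proof}

The algebras shown in \cite{Du} not to be weakly silting connected have at least four simple modules. Our first example lowers this to the minimum possible, even among symmetric algebras. It also has a disconnected stability manifold; for geometric examples of this phenomenon, see \cite{OY}.

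\begin{cor}
Let $A$ be the algebra with two simple modules from \S\ref{sec:two}, and let $B$ be any of $A$, $A\ltimes DA$ and $A\ltimes{}_\sigma DA$. Then $B$ is not weakly silting connected, and $\Stab B$ is disconnected.
\end{cor}

\begin{proof}
The automorphism $\sigma$ extends to $B$, acting on $DA$ by $f\mapsto f\circ\sigma$. Let $T$ be the tilting complex in \eqref{eq:T}. Then $T\otimes_AB$ is silting, by \cite[3.1]{Ri} for the ordinary trivial extension and by the proof of Proposition \ref{prop:construction} for the twisted one. It is not $\sigma$-invariant, since applying $-\otimes_BA$ recovers $T$. However, every silting complex obtained from $B$ by iterated mutation is $\sigma$-invariant \cite[2.1]{Du}. This proves the first claim, and the second follows from Proposition \ref{prop:stab}.
\end{proof}

Two questions remain. The first is the case $(n,\ell)=(2,3)$ of Theorem \ref{thm:main}(3), where Corollary \ref{cor:tau} shows that a counterexample would have to be $\tau$-tilting infinite. The second is whether the length $d+1$ in Theorem \ref{thm:finite} is optimal for $d\geq2$, as Theorem \ref{thm:main}(2) shows it to be for $d=1$. In particular, we do not know whether a $\tau$-tilting finite weakly symmetric algebra can have a silting complex that is not tilting.

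\end{document}
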